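\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\newcommand{\md}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convolution of Classical Polynomials by Repeated Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the formulas of Loureiro and Xu for the Volterra-type
convolution of two members of a polynomial sequence. Their general theorem and
their band of zero coefficients follow from writing the convolution as a
combination of repeated integrals. The Jacobi coefficients are then beta
integrals, and the Laguerre formula is a telescoping sum.
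\end{abstract}

\maketitle

\section{Introduction}
The Volterra-type convolution of two polynomials is again a polynomial. When the
factors are given in a certain basis, one wants the result in the same basis.
For a sequence $\{P_n\}_{n\geqslant 0}$ of complex polynomials with
$\deg P_n=n$ and a constant $a$, this means finding the coefficients in
\begin{equation}\label{conv}
\int_{-a}^{x+a}P_m(x-t)P_n(t)\,\md t=\sum_{j=0}^{m+n+1}\rho_{j,n}^{m}P_j(x+a).
\end{equation}
The cases of most interest are the Jacobi polynomials with $a=1$ and the
Laguerre polynomials with $a=0$.

For fixed $m$, the numbers $\rho_{j,n}^m$ form the matrix of a convolution
operator. Hale and Townsend \cite{HT} computed such matrices by recurrence in
the Legendre basis, and Xu and Loureiro \cite{XL} extended this to the Jacobi
family. Spectral methods for Volterra equations exploit the sparsity of these
and related matrices \cite{CX,GO,Hale}. Explicit formulas for $\rho_{j,n}^m$ are
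due to Loureiro and Xu \cite{LX}. Their central result, Theorem 2.3, applies to
any polynomial sequence.\footnote{Theorem numbers and comparisons refer to the
arXiv version of \cite{LX}.} It is accompanied by a vanishing theorem for
classical sequences (Theorem 2.4) and by the evaluation of the Jacobi and
Laguerre coefficients (Theorems 3.4 and 4.1). Their derivation, the only one we
know of for these formulas, starts by differentiating the integral in
\eqref{conv} repeatedly.

In this paper, we prove all four theorems by regarding convolution with $P_m$ as
a polynomial in the integration operator. This point of view is old: it is
Cauchy's formula for repeated integrals, and it underlies operational calculus
\cite{Mik}. Repeated integrals of ultraspherical and Jacobi polynomials have
been expanded by Phillips and Karageorghis \cite{PK} and by Doha \cite{Doha},
and the band structure of integration in classical bases is the foundation of
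the method of Coutsias, Hagstrom and Torres \cite{CHT}. Our contribution is the
short route from these ideas to the theorems of \cite{LX}. We assume only the
beta integral and some textbook properties of classical polynomials, which are
stated where they are needed.

Section 2 contains the general formulas and the vanishing theorem. The Jacobi
and Laguerre families are treated in Sections 3 and 4, and Section 5 compares
the proofs with the original ones.

\section{Convolution in a general polynomial sequence}

We work in the variable $y=x+a$ and write $D=\md/\md y$. For polynomials $f$ and
$g$, let
\[
(f\ast g)(y)=\int_{-a}^{y}f(y-a-t)g(t)\,\md t,\qquad
(Ig)(y)=(1\ast g)(y)=\int_{-a}^{y}g(t)\,\md t.
\]
The substitution $t\to y-a-t$ shows that $f\ast g=g\ast f$. We denote by $[f]_j$
the coefficient of $P_j$ in $f$, so that $\rho_{j,n}^m=[P_m\ast P_n]_j$. As in
\cite{LX}, two sets of connection coefficients are defined by
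\begin{equation}\label{connection}
b_{p,j}=[(y+a)^p]_j,\qquad
D^rP_n=\sum_{k=0}^{n-r}\gamma_{n-r,k}^{(r,s)}\,D^sP_{k+s}
\quad(0\leqslant r\leqslant n,\ s\geqslant0).
\end{equation}
Throughout, $m,n\geqslant0$, and empty sums are zero.

\begin{lemma}\label{lem:conv}
For all polynomials $f$ and $g$,
\begin{equation}\label{cauchy}
f\ast g=\sum_{\nu\geqslant1}D^{\nu-1}f(-a)\,I^\nu g
\qquad\text{and}\qquad (If)\ast g=f\ast(Ig).
\end{equation}
\end{lemma}

\begin{proof}
By linearity, we may take $f=e_k$ and $g=e_\ell$, where $e_k=(y+a)^k/k!$. Both
identities then follow from $Ie_k=e_{k+1}$ and the beta integral
\[
e_k\ast e_\ell=\int_{-a}^y\frac{(y-t)^k(t+a)^\ell}{k!\,\ell!}\,\md t
=e_{k+\ell+1}.\qedhere
\]
\end{proof}

Either $P_m$ or $P_n$ can play the role of $f$, and therefore
\begin{equation}\label{master}
\rho_{j,n}^m=\sum_{\nu=1}^{m+1}D^{\nu-1}P_m(-a)\,[I^\nu P_n]_j
=\sum_{\nu=1}^{n+1}D^{\nu-1}P_n(-a)\,[I^\nu P_m]_j.
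\end{equation}
It remains to identify the coefficients of a repeated integral.

\begin{lemma}\label{lem:int}
We have $[I^\nu P_n]_j=0$ for $j>n+\nu$, and
\begin{subequations}
\begin{alignat}{2}
[I^\nu P_n]_j&=\sum_{k=0}^{n}\frac{b_{k+\nu,j}}{(k+\nu)!}\,D^kP_n(-a)
&\qquad&\text{for all } j,\label{int b}\\
[I^\nu P_n]_j&=\gamma_{n-j+\nu,0}^{(j-\nu,j)}
&&\text{for } \nu\leqslant j\leqslant n+\nu.\label{int gamma}
\end{alignat}
\end{subequations}
\end{lemma}

\begin{proof}
By Taylor's formula, $I^\nu P_n=\sum_{k=0}^nD^kP_n(-a)\,e_{k+\nu}$, which gives
the first assertion and \eqref{int b}. For \eqref{int gamma}, apply $D^j$ to the
expansion of $I^\nu P_n$ to obtain
\[
D^{j-\nu}P_n=\sum_{k\geqslant0}[I^\nu P_n]_{k+j}\,D^jP_{k+j},
\]
and compare the term $k=0$ with \eqref{connection}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{LX}}]\label{thm:general}
Let $0\leqslant j\leqslant m+n+1$. Then
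\begin{equation}\label{rho all}
\rho_{j,n}^m=\sum_{p=j}^{m+n+1}\frac{b_{p,j}}{p!}
\sum_{\nu=1}^{p}D^{p-\nu}P_m(-a)\,D^{\nu-1}P_n(-a).
\end{equation}
Moreover, for $j\geqslant m+1$,
\begin{equation}\label{rho high}
\rho_{j,n}^m=\sum_{\nu=\max(1,j-n)}^{m+1}
\gamma_{n-j+\nu,0}^{(j-\nu,j)}\,D^{\nu-1}P_m(-a),
\end{equation}
and for $j\leqslant m$,
\begin{equation}\label{rho low}
\rho_{j,n}^m=\sum_{\nu=1}^{j}\gamma_{m-j+\nu,0}^{(j-\nu,j)}\,D^{\nu-1}P_n(-a)
+\sum_{\nu=j+1}^{n+1}D^{\nu-1}P_n(-a)
\sum_{k=0}^{m}\frac{b_{k+\nu,j}}{(k+\nu)!}\,D^kP_m(-a).
\end{equation}
\end{theorem}

\begin{proof}
Insert \eqref{int b} in the second sum of \eqref{master} and group the terms by
$p=k+\nu$ to get \eqref{rho all}. If $j\geqslant m+1$, every index in the first
sum of \eqref{master} satisfies $\nu\leqslant j$. The terms with $\nu<j-n$
vanish and \eqref{int gamma} applies to the others, which gives
\eqref{rho high}. If $j\leqslant m$, take the second sum and use
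\eqref{int gamma} for $\nu\leqslant j$ and \eqref{int b} for $\nu>j$. This is
\eqref{rho low}.
\end{proof}

Suppose now that $\{P_n\}_{n\geqslant0}$ is classical. We use its orthogonality,
its Pearson equation and its differential equation (see, for example,
\cite{MBP}). That is, there are a linear functional $\langle\,\cdot\,\rangle$
and polynomials $\Phi$ and $\Psi$ such that
\begin{equation}\label{classical}
\langle P_jP_k\rangle=h_j\delta_{j,k},\qquad
\langle\Phi f'+\Psi f\rangle=0,\qquad
\Phi P_j''+\Psi P_j'=\lambda_jP_j.
\end{equation}
Here $f$ is any polynomial, $h_j\neq0$ for all $j$, and $\lambda_j\neq0$ for
$j\geqslant1$. The number $q=\deg\Phi-1$ equals $1$ for the Jacobi and Bessel
families, $0$ for Laguerre, and $-1$ for Hermite.

\begin{theorem}[{cf.\ \cite[Theorem 2.4]{LX}}]\label{thm:zeros}
For a classical sequence and any $a$,
\begin{equation}\label{int zero}
[I^\nu P_n]_j=0\qquad\text{for }\nu\leqslant j<n-q\nu.
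\end{equation}
Consequently, $\rho_{j,n}^m=0$ for $m+1\leqslant j\leqslant n-m-q-1$. For the
Laguerre and Hermite families, this range extends to
$m+1\leqslant j\leqslant n-q-1$.
\end{theorem}

\begin{proof}
For $j\geqslant1$, the choice $f=P_j'\cdot IP_k$ in \eqref{classical} gives
\[
\lambda_jh_j\,[IP_k]_j=-\langle\Phi P_j'\,P_k\rangle.
\]
The right-hand side is zero when $k>\deg(\Phi P_j')=j+q$. Thus $IP_k$ involves
only $P_0$ and those $P_j$ with $k-q\leqslant j\leqslant k+1$. By induction on
$\nu$, the polynomial $I^\nu P_n$ involves only those $P_j$ with $j<\nu$ or
$j\geqslant n-q\nu$, which is \eqref{int zero}.

It follows that every term in the first sum of \eqref{master} vanishes if
$j\geqslant m+1$ and $j<n-q\nu$ for all $1\leqslant\nu\leqslant m+1$. The last
condition reads $j\leqslant n-m-2$ when $q=1$, and $j\leqslant n-q-1$ when
$q\leqslant0$.
\end{proof}

\section{Convolution of two Jacobi polynomials}

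In this section, $a=1$ and $P_n=P_n^{(\alpha,\beta)}$ with $\alpha,\beta>-1$. We
write $(z)_k=z(z+1)\cdots(z+k-1)$, use the usual notation ${}_pF_q$ for
hypergeometric series, and put
\[
\sigma=\alpha+\beta+1,\qquad u=\frac{1-y}{2},\qquad v=\frac{1+y}{2}.
\]
The Jacobi polynomials are orthogonal on $[-1,1]$ with weight $u^\alpha v^\beta$
and satisfy \cite[Ch.~IV]{Sze}
\begin{gather}
P_n=\frac{(\alpha+1)_n}{n!}\,\pFq{2}{1}{-n,\ n+\sigma}{\alpha+1}{u}
=\frac{(-1)^n(\beta+1)_n}{n!}\,\pFq{2}{1}{-n,\ n+\sigma}{\beta+1}{v},
\label{Jac series}\\
D^rP_n=2^{-r}(n+\sigma)_r\,P_{n-r}^{(\alpha+r,\beta+r)},
\qquad 0\leqslant r\leqslant n.\label{Jac der}
\end{gather}
In particular,
\begin{equation}\label{Jac end}
D^{\nu-1}P_n(-1)=\frac{(-1)^{n+\nu-1}(\beta+\nu)_{n-\nu+1}(n+\sigma)_{\nu-1}}
{2^{\nu-1}(n+1-\nu)!},\qquad 1\leqslant\nu\leqslant n+1.
\end{equation}

Let $M_j(f)$ be the mean of $f$ over $[-1,1]$ with weight
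$u^{\alpha+j}v^{\beta+j}$, normalized by $M_j(1)=1$. The beta integral gives
\begin{equation}\label{moments}
M_j(u^k)=\frac{(j+\alpha+1)_k}{(2j+\sigma+1)_k},\qquad
M_j(v^k)=\frac{(j+\beta+1)_k}{(2j+\sigma+1)_k}.
\end{equation}
The next lemma is a familiar form of Rodrigues' formula. Combining it with
\eqref{moments} is the standard way to compute connection coefficients
(cf.\ \cite[\S7.1]{AAR}). We shall apply it to repeated integrals.

\begin{lemma}\label{lem:mean}
For every polynomial $f$,
\begin{equation}\label{mean}
[f]_j=\frac{2^j}{(j+\sigma)_j}\,M_j(D^jf).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $f=P_n$. The right-hand side is $0$ for $n<j$ because
$D^jP_n=0$. By \eqref{Jac der}, it is $1$ for $n=j$, and it is $0$ for $n>j$
because $P_{n-j}^{(\alpha+j,\beta+j)}$ is orthogonal to constants.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{LX}}]\label{thm:Jacobi}
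Let $m\leqslant n$. The Jacobi coefficients in \eqref{conv} are
\begin{subequations}
\begin{alignat}{2}
\rho_{j,n}^m&=\sum_{\nu=\max(1,|j-n|)}^{m+1}\varpi_{j,\nu}^{m,n}
&\qquad&\text{for } j\geqslant\max(m+1,n-m-1),\label{Jac high}\\
\rho_{j,n}^m&=0
&&\text{for } m+1\leqslant j\leqslant n-m-2,\label{Jac zero}\\
\rho_{j,n}^m&=\sum_{\nu=1}^{j}\varpi_{j,\nu}^{n,m}
+\sum_{\nu=j+1}^{n+1}d_{\nu,j,n}^m
&&\text{for } 0\leqslant j\leqslant m,\label{Jac low}
\end{alignat}
\end{subequations}
where
\begin{multline*}
\varpi_{j,\nu}^{m,n}=
\frac{2(-1)^{m+\nu-1}(j-\nu+\alpha+1)_{n-j+\nu}(n+\sigma)_{j-\nu}
(\beta+\nu)_{m-\nu+1}(m+\sigma)_{\nu-1}}
{(j+\sigma)_j\,(m+1-\nu)!\,(n-j+\nu)!}\\
\times\pFq{3}{2}{j-n-\nu,\ j+\alpha+1,\ n+j-\nu+\sigma}
{j-\nu+\alpha+1,\ 2j+\sigma+1}{1}
\end{multline*}
and
\begin{multline*}
d_{\nu,j,n}^m=
\frac{2(-1)^{m+n+1+\nu}(2j+\sigma)(\beta+\nu)(j+\beta+1)_{m-j}(\beta+1)_n
(n+\sigma)_{\nu-1}}
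{m!\,(n+1-\nu)!\,(\nu-j)!\,(j+\sigma)_{\nu+1}}\\
\times\pFq{4}{3}{1,\ -m,\ \beta+\nu+1,\ m+\sigma}
{\nu-j+1,\ \beta+1,\ j+\nu+\sigma+1}{1}.
\end{multline*}
When $j=\sigma=0$, the quotient $(2j+\sigma)/(j+\sigma)_{\nu+1}$ is read as
$1/\nu!$, its limit as $\sigma\to0$.
\end{theorem}

\begin{proof}
We show that the $\varpi$'s and $d$'s are the individual terms of
\eqref{master}. In \eqref{mean}, the operator $D^jI^\nu$ is a derivative when
$\nu\leqslant j$ and an integral when $\nu>j$. We use the series in $u$ in the
first case and the series in $v$ in the second.

\smallskip
\underline{\it For $\nu\leqslant j$:}
Let $r=j-\nu$ and suppose that $r\leqslant n$. By \eqref{Jac der} and
\eqref{Jac series},
\[
D^jI^\nu P_n=D^rP_n=\frac{(n+\sigma)_r(r+\alpha+1)_{n-r}}{2^r(n-r)!}\,
\pFq{2}{1}{r-n,\ n+r+\sigma}{r+\alpha+1}{u}.
\]
Hence \eqref{mean} and \eqref{moments} give
\[
[I^\nu P_n]_j=\frac{2^\nu(n+\sigma)_r(r+\alpha+1)_{n-r}}{(j+\sigma)_j\,(n-r)!}\,
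\pFq{3}{2}{r-n,\ j+\alpha+1,\ n+r+\sigma}{r+\alpha+1,\ 2j+\sigma+1}{1}.
\]
Multiplying by \eqref{Jac end} with $m$ in place of $n$, we have
\begin{equation}\label{term}
D^{\nu-1}P_m(-1)\,[I^\nu P_n]_j=\varpi_{j,\nu}^{m,n}
\qquad(1\leqslant\nu\leqslant m+1,\ \ \nu\leqslant j\leqslant n+\nu).
\end{equation}
This step does not use the assumption $m\leqslant n$.

\smallskip
\underline{\it For $\nu>j$:}
Let $s=\nu-j$. Since $D^jI^\nu v^k=2^sk!\,v^{k+s}/(k+s)!$, it follows from
\eqref{moments} that
\[
M_j(D^jI^\nu v^k)=\frac{2^s(j+\beta+1)_s}{s!\,(2j+\sigma+1)_s}\cdot
\frac{(1)_k(\beta+\nu+1)_k}{(s+1)_k(j+\nu+\sigma+1)_k}.
\]
Hence \eqref{mean} and the second series in \eqref{Jac series} give
\[
[I^\nu P_m]_j=\frac{2^\nu(-1)^m(\beta+1)_m(j+\beta+1)_s}
{m!\,s!\,(j+\sigma)_j(2j+\sigma+1)_s}\,
\pFq{4}{3}{1,\ -m,\ \beta+\nu+1,\ m+\sigma}{s+1,\ \beta+1,\ j+\nu+\sigma+1}{1}.
\]
For $j\leqslant m$ and $\nu\leqslant n+1$, the product of this with
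\eqref{Jac end} is $d_{\nu,j,n}^m$, since regrouping factors shows that
\begin{align*}
(j+\sigma)_j\,(2j+\sigma)\,(2j+\sigma+1)_s&=(j+\sigma)_{\nu+1},\\
(\beta+1)_m(j+\beta+1)_s(\beta+\nu)_{n-\nu+1}
&=(\beta+\nu)(j+\beta+1)_{m-j}(\beta+1)_n.
\end{align*}

\smallskip
Together with \eqref{term}, in which $m$ and $n$ are interchanged, this turns
the second sum of \eqref{master} into \eqref{Jac low}. For $j\geqslant m+1$ we
use the first sum. Its terms vanish for $\nu<j-n$ by Lemma \ref{lem:int} and for
$\nu<n-j$ by \eqref{int zero}, and the others are given by \eqref{term}. This
proves \eqref{Jac high}. If $j\leqslant n-m-2$, no term is left, which proves
\eqref{Jac zero}.
\end{proof}

\section{The Laguerre case}

Here $a=0$, so that $y=x$. For any complex $\alpha$, the Laguerre polynomials
are
\[
L_n(x)=L_n^{(\alpha)}(x)=\sum_{i=0}^n\binom{n+\alpha}{n-i}\frac{(-x)^i}{i!}.
\]
Put $c_k=(\alpha)_k/k!$ and $\Delta_k=L_k-L_{k-1}$, with $c_{-1}=0$ and
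$L_{-1}=0$. Pascal's rule gives $c_k-c_{k-1}=(\alpha-1)_k/k!$ and
$\Delta_k=L_k^{(\alpha-1)}$. From the defining sum, the latter polynomial has
value $c_k$ at $0$ and derivative $-L_{k-1}$. Thus
\begin{equation}\label{Lag int}
\Delta_k=c_k-IL_{k-1},\qquad k\geqslant0.
\end{equation}
We combine this with the second identity in \eqref{cauchy}. The interplay of
convolution and integration is also the source of the recurrences in \cite{XL}.
In the present case it leads to a relation that telescopes.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{LX}}]\label{thm:Laguerre}
For $\alpha\in\mathbb{C}$ and $m,n\geqslant0$, with $N=m+n+1$,
\begin{equation}\label{Lag}
L_m\ast L_n=\sum_{j=0}^{m-1}\frac{(\alpha-1)_{N-j}}{(N-j)!}L_j
+\frac{(\alpha)_{n+1}}{(n+1)!}L_m+\frac{(\alpha)_m}{m!}L_n
-\sum_{j=n+1}^{N}\frac{(\alpha-1)_{N-j}}{(N-j)!}L_j.
\end{equation}
\end{theorem}

\begin{proof}
For $k,\ell\geqslant0$, two applications of \eqref{Lag int} give
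\[
\Delta_k\ast L_{\ell-1}=c_k\,IL_{\ell-1}-(IL_{k-1})\ast L_{\ell-1}
=c_kc_\ell-c_k\Delta_\ell-(IL_{k-1})\ast L_{\ell-1}.
\]
The last term is symmetric in $k$ and $\ell$ by Lemma \ref{lem:conv}.
Subtracting the same equation with $k$ and $\ell$ interchanged, we find
\[
L_k\ast L_{\ell-1}-L_{k-1}\ast L_\ell=c_\ell\Delta_k-c_k\Delta_\ell.
\]
Take $\ell=N-k$ and sum over $0\leqslant k\leqslant m$. The left-hand side
telescopes, and so
\[
L_m\ast L_n=\sum_{k=0}^{m}c_{N-k}(L_k-L_{k-1})
-\sum_{\ell=n+1}^{N}c_{N-\ell}(L_\ell-L_{\ell-1}).
\]
Collecting the coefficient of each $L_j$ in the two sums gives \eqref{Lag}.
\end{proof}

When $n>m$, the four parts of \eqref{Lag} involve disjoint sets of indices, and
the indices $m<j<n$ do not occur. When $n=m$, the two middle terms combine.
These are all the cases listed in \cite[Theorem 4.1]{LX}, where it is assumed in
addition that $m\geqslant1$ and $\Re(\alpha)>-1$.

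\section{Closing remarks}

In \cite{LX}, formulas \eqref{rho all}--\eqref{rho low} require three separate
computations, based on a higher-order Leibniz rule and on a lemma expressing the
$\gamma$-coefficients through the $b$-coefficients. Here all three are read off
from \eqref{master}. The original vanishing theorem expands products of
polynomials twice and rearranges the resulting triple sums. Here it is an
induction on the number of integrations.

For the Jacobi family, \cite{LX} quotes the ${}_3F_2$ connection formula and the
expansion of monomials in Jacobi polynomials. Neither is needed above, since
both hypergeometric series come from averaging a ${}_2F_1$ term by term. For the
Laguerre family, one telescoping sum replaces a case analysis with repeated
Chu--Vandermonde summations. The Gegenbauer, Legendre and Chebyshev coefficients
are specializations of Theorem \ref{thm:Jacobi} up to normalization. We have not
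repeated their further simplification, for which we refer to \cite[\S3.2]{LX}.

Finally, Lemma \ref{lem:conv} and Theorem \ref{thm:zeros} explain the
almost-banded shape of the convolution matrices in \cite{XL}. In a classical
basis, the matrix of $I$ is tridiagonal apart from its top row. Convolution with
a polynomial of degree $m$ is a polynomial of degree $m+1$ in that matrix, and
so it has bandwidth at most $m+1$ below its top $m+1$ rows.

\begin{thebibliography}{99}

\bibitem{AAR}
G.~E. Andrews, R.~Askey, and R.~Roy, \emph{Special functions}, Cambridge
University Press, Cambridge, 1999.

\bibitem{CX}
X.~Chen and K.~Xu, \emph{Fast spectral methods for Volterra integral equations},
arXiv:2610.20206.

\bibitem{CHT}
E.~A. Coutsias, T.~Hagstrom, and D.~Torres, \emph{An efficient spectral method
for ordinary differential equations with rational function coefficients}, Math.
Comp. \textbf{65} (1996), 611--635.

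\bibitem{Doha}
E.~H. Doha, \emph{Explicit formulae for the coefficients of integrated
expansions of Jacobi polynomials and their integrals}, Integral Transforms Spec.
Funct. \textbf{14} (2003), 69--86.

\bibitem{GO}
T.~S. Gutleb and S.~Olver, \emph{A sparse spectral method for Volterra integral
equations using orthogonal polynomials on the triangle}, arXiv:1906.03907.

\bibitem{Hale}
N.~Hale, \emph{An ultraspherical spectral method for linear Fredholm and
Volterra integro-differential equations of convolution type}, arXiv:1712.00304.

\bibitem{HT}
N.~Hale and A.~Townsend, \emph{An algorithm for the convolution of Legendre
series}, SIAM J. Sci. Comput. \textbf{36} (2014), A1207--A1220.

\bibitem{LX}
A.~F. Loureiro and K.~Xu, \emph{Volterra-type convolution of classical
polynomials}, Math. Comp. \textbf{88} (2019), 2351--2381; arXiv:1804.10144.

\bibitem{MBP}
F.~Marcell\'an, A.~Branquinho, and J.~Petronilho, \emph{Classical orthogonal
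polynomials: a functional approach}, Acta Appl. Math. \textbf{34} (1994),
283--303.

\bibitem{Mik}
J.~Mikusi\'nski, \emph{Operational calculus}, Pergamon Press, 1959.

\bibitem{PK}
T.~N. Phillips and A.~Karageorghis, \emph{On the coefficients of integrated
expansions of ultraspherical polynomials}, SIAM J. Numer. Anal. \textbf{27}
(1990), 823--830.

\bibitem{Sze}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, American Mathematical Society,
1939.

\bibitem{XL}
K.~Xu and A.~F. Loureiro, \emph{Spectral approximation of convolution operator},
arXiv:1804.08762.

\end{thebibliography}
\end{document}
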